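\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BHH}{\mathbb H^2\times\mathbb R}
\newcommand{\PI}{\partial_\infty}
\newcommand{\pc}{\partial_c}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[The Asymptotic Plateau Problem is NP-hard]{The Asymptotic Plateau Problem in $\BHH$ is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is NP-hard to decide whether a polygonal Jordan curve in $\PI(\BHH)$ is spanned by a minimal surface. To each Boolean formula we associate a curve. If the formula is satisfiable, the curve bounds a stable embedded minimal surface. Otherwise it bounds no properly embedded minimal surface of multiplicity one, of any topology or index. Hence, unless $\mathrm P=\mathrm{NP}$, the classification of the curves bounding area minimizing surfaces has no efficiently checkable counterpart for minimal surfaces.
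\end{abstract}

\maketitle

\section{Introduction}

Every Jordan curve at infinity of $\BH^3$ bounds a complete area minimizing surface \cite{An}. In $\BHH$ this is false, and the asymptotic Plateau problem becomes a problem of classification: which curves at infinity bound a minimal surface?

Graphs over the circle at infinity do \cite{NR}. Sa Earp and Toubiana \cite{ST} found the first obstruction, a \emph{thin tail}, which is an arc of height less than $\pi$ along which the curve turns back. For area minimizing surfaces there is a good answer. Apart from borderline cases, Coskunuzer \cite{Co1} showed that a finite curve bounds one exactly when its complement is a union of rectangles of height greater than $\pi$. He treated the curves which reach the caps at infinity in \cite{Co2}.

For minimal surfaces the picture is far from complete. The butterfly curves of \cite{KM,Co1} bound minimal surfaces although they have short necks. Other curves without thin tails bound none \cite{Co3}, and minimal annuli meet further obstructions \cite{FMMR}. The classification of fillable curves is left open in \cite{KM,Co1,Co2}. In particular, \cite[Section 5]{Co2} asks for it for finite curves, for infinite Jordan curves, and for connected fillings.

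We show that each of these problems is at least as hard as Boolean satisfiability. We use coordinates $(x,y,t)$ on $\BHH$, where $\BH^2=\{y>0\}$, and the product compactification. A properly embedded minimal surface $\Sigma$ \emph{spans} a polygonal curve $\Gamma$ in the $(x,t)$-plane if $\PI\Sigma=\Gamma$ and $\Sigma$ has \emph{multiplicity one}. The last condition means that $\Sigma$ is a single graph $t=v(x,y)$ near each interior point of each nonvertical edge. It says that $\Sigma$ runs along $\Gamma$ once, as in the classical Plateau problem. It holds, for instance, if along these edges $\ol\Sigma$ is a $C^1$ surface with boundary which is transverse to infinity. Nothing is assumed about the topology or the index of $\Sigma$.

\begin{thm}\label{main}
There is a polynomial time algorithm which assigns to each Boolean formula $\Phi$ a polygonal Jordan curve $\Gamma_\Phi\subset S^1_\infty\times\BR$, with rational vertices and no thin tail, such that:
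\begin{itemize}
\item If $\Phi$ is satisfiable, then a connected stable minimal surface spans $\Gamma_\Phi$.
\item If $\Phi$ is not satisfiable, then no minimal surface spans $\Gamma_\Phi$.
\end{itemize}
The same holds with infinite Jordan curves which meet the caps in a single geodesic.
\end{thm}

\begin{cor}
It is NP-hard to decide whether a rational polygonal Jordan curve is spanned by a minimal surface, by a connected one, or by a stable one. Unless $\mathrm{NP}=\mathrm{coNP}$, no list of obstructions verifiable in polynomial time accounts for all such curves which are not spanned.
\end{cor}

The definition of a filling in \cite{KM,Co2} asks only that $\PI\Sigma=\Gamma$ as sets. Our proof does not exclude surfaces which run along $\Gamma_\Phi$ several times; see Section \ref{final}. The closest complexity results are those of Agol, Hass and Thurston \cite{AHT} and of Dunfield and Hirani \cite{DH}. They concern the value of the least area spanned by a knot in a triangulated $3$-manifold. Here the ambient space is fixed, and the question is whether any critical point of area exists.

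The idea of the proof is as follows. Near a thin vertical strip between two edges of $\Gamma$, a minimal surface is trapped in a thin layer. Either it fills the layer, or it has a hole, and a hole spreads along the whole strip. So such a strip carries one bit. Near a thin horizontal strip, like the neck of a butterfly curve, a hole is impossible. Combining the two gives clauses.

These mechanisms only deduce holes from holes. We also need to deduce a hole from the \emph{absence} of another one, and we need this for all minimal surfaces, including the unstable ones that mountain pass arguments produce between two stable states. For this we tune a piece of the curve to the exact parameter at which one state ceases to exist. We prove that at this parameter a surface in that state must contain a one-sided minimizer, which determines its other holes. The model for this step is the uniqueness of the extremal solution in problems of Gelfand type \cite{Ma}.

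Section \ref{prelim} collects the tools. Section \ref{forks} constructs the tuned piece, and Section \ref{curve} builds $\Gamma_\Phi$. We prove Theorem \ref{main} in Section \ref{proof}, and close with some remarks.

\section{Preliminaries}\label{prelim}

Put $M=\BHH$ and $z=(x,y)$. We write $|z-x_0|$ for the Euclidean distance from $z$ to $(x_0,0)$, and $B(q,r)$ for a ball in $M$. Translations in $x$ or $t$ and dilations of $z$ are isometries. The \emph{cylinder} is $(\BR\cup\{\infty\})\times\BR$. For $A\subset M$, let $\pc A$ be the part of the closure of $A$ which lies in the cylinder. We call $A$ a \emph{neighborhood} of a subset of the cylinder if $\pc(M\setminus A)$ misses that subset. For an open arc $I\subset\PI\BH^2$, let $\D(I)$ be the open half-plane which it bounds. We use \cite{Si} for geometric measure theory, and \cite{Sc} for curvature estimates for stable surfaces.

\begin{defn}[Domains and Solutions]
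A \emph{domain} is an open set $\Omega$ in the $(x,t)$-plane, bounded in $x$, which lies on one side of finitely many disjoint simple polygons. These may end in vertical half-lines. We call $\Omega$ the \emph{land}, and the complement of $\ol\Omega$ in the cylinder the \emph{water}. A rectangle is \emph{tall} if its height exceeds $\pi$. An open set is \emph{tall} if it is a union of open tall rectangles.

A \emph{solution} for $\Omega$ is an open set $E\subset M$, lying on one side of a properly embedded minimal surface, such that $E$ is a neighborhood of the land and $\pc E$ misses the water. Then $\pc(\partial E)=\partial\Omega$.
\end{defn}

\subsection{The Maximum Principle}

Following White, a closed set $Z$ is a \emph{$(2,0)$-set} if, at every local maximum on $Z$ of a smooth function, the two smallest eigenvalues of the Hessian have nonpositive sum.

\begin{lem}[\cite{Wh}, see also \cite{SW}]\label{white}
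\
\begin{enumerate}
\item Properly embedded minimal surfaces, and supports of stationary $2$-varifolds, are $(2,0)$-sets. So are local Hausdorff limits of $(2,0)$-sets, and closures of their unions.
\item Suppose that near a connected surface $S$, a $(2,0)$-set $Z$ lies on one side of $S$, and that the mean curvature vector of $S$ vanishes or points to that side. If $Z$ meets $S$, then $S$ is minimal and $S\subset Z$.
\item For a sequence of properly embedded minimal surfaces, the points which have no neighborhood with bounded areas form a $(2,0)$-set.
\end{enumerate}
\end{lem}

The next lemma describes the invariant surfaces of \cite{Ha,ST}; see also \cite[Section 3]{KM}.

\begin{lem}[Tall Rectangles]\label{rect}
Let $R=I\times(a,b)$ with $\pi<b-a\le\infty$. There is a continuous function $\rho\ge0$ on $(a,b)$ such that
$$\T(R)=\{(z,t): z\in\D(I),\ a<t<b,\ \mathrm{dist}(z,\partial\D(I))>\rho(t)\}$$
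is bounded by a minimal surface asymptotic to $\partial R$. Near a finite endpoint $c$ of $(a,b)$ we have $\rho(t)\le\log(C/|t-c|)$. For each $\e>0$ there is $L$ such that $\rho<\e$ on $[a+L,b-L]$.

If $Z$ is a $(2,0)$-set and $\pc Z$ misses $R$, then $Z$ misses $\T(R)$.
\end{lem}

For the last assertion, take a compact subrectangle, shrink its arc to a point by hyperbolic translations, and apply Lemma \ref{white}(2) at the last contact. In particular, a $(2,0)$-set with $\pc Z=\emptyset$ is empty.

\subsection{One-Sided Minimizers}

A set $E$ is \emph{inward minimizing} if removing a relatively compact subset never reduces its perimeter. Comparison with $E\setminus B(q,r)$ gives uniform local perimeter bounds. With the isoperimetric inequality it also gives
\begin{equation}\label{dens}
|E\cap B(q,r)|\ge cr^3\qquad(q\in\ol E,\ r\le1).
\end{equation}
If $\partial E$ is minimal, then it is stable, because first eigenfunctions have a sign.

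\begin{lem}[Thin Layers]\label{thin}
There is $\delta_0\in(0,\frac1{10})$ with the following property. Let $P$ be a vertical or horizontal totally geodesic plane, let $q\in P$ and $B=B(q,3)$, and let $N$ be the $\delta_0$-neighborhood of $P$.
\begin{enumerate}
\item If a $(2,0)$-set $Z$ with $Z\cap B\subset N$ misses $B(q,\frac12)$, then it misses $B(q,1)$.
\item If $E$ is inward minimizing in $B$ and $E\cap B\subset N$, then $\ol E$ misses $B(q,1)$.
\item Let $E$ be inward minimizing with minimal boundary. If $\partial E\cap B\subset N$ and $E$ contains exactly one component of $B\setminus N$, then $\partial E\cap B(q,2)$ is a single graph over $P$.
\item Let $P$ be horizontal, and let $\Sigma$ be a properly embedded minimal surface with $\Sigma\cap B\subset N$. If $\Sigma$ is a single graph in $B(q,\frac12)$, then it is a single graph in $B(q,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
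(1) Otherwise, letting $\delta_0\to0$ gives a nonempty $(2,0)$-set in $P\cap B$ which omits $q$. This contradicts Lemma \ref{white}(2).

(2) This follows from \eqref{dens}.

(3) By the curvature estimate, $\partial E$ consists of an odd number of nearly flat graphs. If there are three or more, two of them enclose a layer of $E$. Removing this layer over a unit disk saves a definite area and costs $O(\delta_0)$.

(4) Take a sequence with $\delta_0\to0$. The areas are bounded near $q$, so they are locally bounded in $B$ by Lemma \ref{white}(2) and (3). By the constancy theorem the varifold limit is a multiple of $P$, and the multiple is one. Now apply Allard's theorem.
\end{proof}

We call an open set \emph{mean convex} if near each boundary point it is a finite intersection of regions bounded by minimal surfaces. The next lemma is a version of the barrier method of Meeks and Yau \cite{MY}.

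\begin{lem}[Existence]\label{exist}
Let $\Omega$ be a domain and let $V\subset O$ be open sets. Assume that $O$ is mean convex, and that $V$ is locally a finite union of regions bounded by minimal surfaces. We allow $O=M$ and $V=\emptyset$. Assume also:
\begin{itemize}
\item $O$ is a neighborhood of the land, and $\pc V$ misses the water.
\item Each point of the land lies in a tall rectangle of land or has $V$ as a neighborhood.
\item Each point of the water lies in a tall rectangle of water or outside $\pc O$.
\end{itemize}
Then $\Omega$ has a solution $E$ which minimizes perimeter, under compactly supported changes, among the sets between $V$ and $O$. If $V=\emptyset$, then $E$ is inward minimizing and $\partial E$ has multiplicity one.
\end{lem}

\begin{proof}
Let $F=V\cup(O\cap\{y<1,\ (x,t)\in\Omega\})$. Minimize perimeter among the sets between $V$ and $O$ which agree with $F$ outside a large ball. As the radius tends to infinity, a subsequence converges to a set $E$ with the stated minimizing property.

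A small piece of a minimal surface is a leaf of a minimal foliation. So, in a small ball, intersecting a competitor with $O$ and then adding $V$ does not increase its perimeter. Hence $E$ minimizes without constraint in small balls, and $\partial E$ is smooth and minimal.

Let $R$ be a tall rectangle with compact closure in the water, so narrow that $\T(R)$ misses $V$. Hyperbolic translates of $\partial\T(R)$ foliate a slab. So if a minimizer met $\T(R)$, removing $\T(R)$ would reduce its perimeter. Thus $E$ misses $\T(R)$. In the same way $E$ contains $\T(R)$ for narrow tall rectangles of land. Hence $E$ is a solution.

Finally, near an interior point of a nonvertical edge, $\partial E$ lies in arbitrarily thin horizontal layers as $y\to0$. If $V=\emptyset$, the proof of Lemma \ref{thin}(3) shows that it is a single graph there.
\end{proof}

\subsection{Gates and Holes}

Let $o=(x_0,r,t_0)\in M$. Its \emph{semicircle} is $\{|z-x_0|=r\}\times\{t_0\}$, and its \emph{flanks} are the two rectangles
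$$R^\pm=\{\delta r<\pm(x-x_0)<r/\delta,\ |t-t_0|<\ell\}.$$
We fix a rational $\delta<\frac1{10}$ and an integer $\ell\ge4$ so that $\T(R^+)\cup\T(R^-)$ contains two sets: the part of $B(o,3)$ outside the $\delta_0$-neighborhood of $\{x=x_0\}$, and the part of the semicircle outside $B(o,\frac12)$. This is possible by Lemma \ref{rect}.

\begin{defn}[Gates]
The point $o$ is a \emph{gate} of a $(2,0)$-set $Z$ if its flanks miss $\pc Z$. It is a \emph{land gate} of a domain if both flanks are land, and a \emph{water gate} if both are water. We say that $Z$ has a \emph{hole} at a gate $o$ if it misses $B(o,\frac12)$. A solution $E$ has a hole if $\partial E$ does.
\end{defn}

Lemma \ref{thin}(1) and (2) give the following rules.
\begin{itemize}
\item[(G1)] If $Z$ has a hole at $o$, then it misses $B(o,1)$ and the semicircle of $o$. Hence, in a connected set of gates, $Z$ has holes at all of them or at none.
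\item[(G2)] If an inward minimizing set misses $\T(R^\pm)$, then it misses $B(o,1)$ and the semicircle. In particular, an inward minimizing solution has a hole at every water gate.
\end{itemize}

\begin{lem}[Merging]\label{merge}
Let $\mathcal W\subset\BH^2$ be a connected union of finitely many half-planes $\D(I_i)$ and open disks $\Delta_j$. Let $Y$ be a closed subset of the convex hull of $\mathcal W$, whose ideal points lie in $\bigcup I_i$. There is $L$ with the following property, where $J=(t_0-L,t_0+L)$. If $Z$ is a $(2,0)$-set, $\pc Z$ misses each $I_i\times J$, and $Z$ misses each $\Delta_j\times J$, then $Z$ misses $Y\times\{t_0\}$.
\end{lem}

\begin{proof}
Lemma \ref{rect} handles the part of $Y$ near infinity, so we may assume that $Y$ is compact. If the lemma fails, a limit gives a $(2,0)$-set which misses $\mathcal W\times\BR$ and meets $Y\times\{0\}$. The closure of the union of its vertical translates is a $(2,0)$-set $Z'\times\BR$.

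The component of $\BH^2\setminus Z'$ containing $\mathcal W$ is not convex. So it contains two sides of a geodesic triangle whose interior meets $Z'$. Starting at the common vertex, move across the triangle a family of slightly curved arcs, with ends on these two sides, which bulge toward the vertex. At the first contact, $Z'\times\BR$ touches a strictly mean convex cylinder from inside. This contradicts Lemma \ref{white}(2).
\end{proof}

In applications the $\Delta_j$ are unit disks centered at gates with holes. Such a disk meets the half-planes over both flanks.

\begin{lem}[Vertical Lines]\label{lines}
Let $Z$ be a $(2,0)$-set.
\begin{enumerate}
\item Suppose that in a strip $\{|x-x_0|<c\}$ of the cylinder, $\pc Z$ lies in the line $x=x_0$ and omits a segment of length $2$. Then $\pc Z$ misses the strip.
\item Suppose that $Z$ misses $\T((-\infty,0)\times(a,b))$, $\T((0,\infty)\times(a,b))$, and a plane $\BH^2\times\{c\}$ with $a<c<b$. Then $Z$ misses $\BH^2\times(a,b)$.
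\end{enumerate}
\end{lem}

\begin{proof}
(1) All points $(x_0,r,t)$ with $r\le\delta c$ are gates. There is a hole at one of them, near the omitted segment. By (G1), $Z$ misses all their semicircles.

(2) Let $m$ be the infimum of $t$ on the $(2,0)$-set $Z\cap\{t>c\}$, and suppose that $m<b$. Points approaching this infimum stay at bounded distance from $\{x=0\}$, so dilations move them into a compact set. A limit of the dilated sets touches $\BH^2\times\{m\}$ from above, and so contains it. But this plane meets the two given regions, which are invariant under dilations. The part of $Z$ below $c$ is treated in the same way.
\end{proof}

\section{Forks}\label{forks}

Put $\eta=\delta^2/4$ and $K=4/\delta^2$. Let $H$ be a large integer, to be fixed in Lemma \ref{threshold}. Let $g$ be the continuous function which is $0$ outside $(1+\eta^2,K-1)$, is $1$ on $[1+2\eta^2,K-2]$, and is linear in between.

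\begin{defn}[Fork]
Take the union of the following pieces:
\begin{center}
\begin{tabular}{ll}
the \emph{base} & $(-K,K)\times(-H,0)$,\\
the left \emph{prong} & $(-K,0)\times[0,\infty)$,\\
the \emph{stem} & $(1-\eta,1)\times[0,H]$,\\
the right \emph{prong} & $(\eta,1)\times(H,\infty)$,\\
four \emph{walls} & $(-2j-\eta,-2j)\times(-\infty,-H]$, \quad $1\le j\le4$.
\end{tabular}
\end{center}
For $0<\mu<\eta^2/4$, move each vertical edge by $\mu$ into the water. For $\lambda>0$, add the \emph{tent} $\{0\le t<\lambda g(x)\}$. The resulting domain is the \emph{fork} $F(\lambda,\mu)$.
\end{defn}

The land and the water of a fork are tall, and the land increases with $\lambda$ and $\mu$. The prongs lie over the intervals $I_\mu=(-K-\mu,\mu)$ and $J_\mu=(\eta-\mu,1+\mu)$. The water between them is the \emph{slit}. The points
$$o(t)=(0,\delta,t)\quad(t>H+\ell),\qquad o_j(t)=(-2j,\delta,t)\quad(t<-H-\ell)$$
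are land gates along the slit and water gates along the walls, respectively. By (G1) we may speak of a hole \emph{in the slit}, or \emph{in a wall}.

Call $(\lambda,\mu)$ \emph{admissible} if $F(\lambda,\mu)$ has an inward minimizing solution with no hole in the slit. Any smaller pair is then admissible too: apply Lemma \ref{exist} with this solution as $O$. So
$$\Lambda(\mu)=\sup\{\lambda:(\lambda,\mu)\text{ is admissible}\}$$
is a nonincreasing function.

\begin{lem}[Threshold]\label{threshold}
If $H$ is large, then $1\le\Lambda(\mu)<\infty$ for all $\mu$.
\end{lem}

\begin{proof}
Let $U$ be an inward minimizing solution for $F(1,\mu)$. It has holes at the water gates $(1,\delta/2,t)$ along the stem, where $1+\ell<t<H-\ell$. Put
$$G=\D((-K-1,\eta/3))\cup\D((2\eta/3,2)).$$
Apply Lemma \ref{merge} to these holes, the arc $(\eta/4,1-2\eta)$, and the arc from $1+\eta/4$ through $\infty$ to $-K-\frac12$, with $Y=\BH^2\setminus G$. If $H$ is large, the slice of $\ol U$ at height $H/2$ lies in $G$. Hence
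$$O=\{(z,t)\in U: t<H/2\text{ or }z\in G\}$$
is a mean convex neighborhood of the land. A solution inside $O$ cannot contain $B(o(t),1)$, because this ball meets both components of $G\times\BR$. So $(1,\mu)$ is admissible.

Now let $E$ be any solution for $F(\lambda,\mu)$ with $\lambda$ large. The points $(1,\delta\eta,t)$ and $(0,2/\delta,t)$ are land gates for $-H+\ell<t<\lambda-\ell$. If $H$ is large, Lemma \ref{rect} for the base gives holes at both when $t=-H/2$. By (G1) there are holes at all of them. The first family joins the right prong to the tent, and the second joins the tent to the left prong. Apply Lemma \ref{merge} to the arcs $(-K,0)$, $(\eta,1)$ and $(1+2\eta^2,K-2)$. The convex hull contains the closed unit disk about $(0,\delta)$. So $E$ has a hole in the slit once $\lambda-H$ is large.
\end{proof}

We fix such an $H$. The next lemma will let us attach an admissible solution to the rest of a curve.

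\begin{lem}[Far End of the Slit]\label{far}
Let $E$ be an inward minimizing solution for $F(\lambda,\mu)$ with no hole in the slit, and let $\mu'>\mu$. There are arbitrarily large heights at which the slice of $\ol E$ lies in $\D(I_{\mu'})\cup\D(J_{\mu'})$.
\end{lem}

\begin{proof}
Translate $\partial E$ down by heights tending to infinity. A subsequence converges smoothly, possibly with multiplicity, to a stable minimal surface $S$. By Lemma \ref{rect}, $S$ lies over the ideal quadrilateral whose vertices are the endpoints of $I_\mu$ and $J_\mu$. By Lemma \ref{thin}(3), $S$ has exactly one sheet, of multiplicity one, over the far part of each of the four cusps.

The local area bounds show that $S$ has quadratic area growth, so its components are parabolic. On a parabolic stable surface, a bounded Jacobi function vanishes identically or nowhere \cite{MPR}. Apply this to the vertical component $\nu$ of the normal. If $\nu\equiv0$ on a component, that component is a vertical plane. Otherwise, since the component separates $M$, it meets each vertical line at most once, and $\int|\nu|\le2\pi$ on it.

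Hence, after translating down again and taking a second limit, each cusp sheet lies in a vertical plane. Any other component has empty boundary in the cylinder, so there is none. This limit is also a limit of translates of $\partial E$. It consists of two disjoint planes, which lie either over $I_\mu$ and $J_\mu$ or over the two complementary arcs. The second case would give a hole in the slit. So a sequence of translates of $E$ converges to $(\D(I_\mu)\cup\D(J_\mu))\times\BR$. This proves the claim on compact sets, and Lemma \ref{rect} proves it near infinity.
\end{proof}

Fix a point $\mu_0$ at which the monotone function $\Lambda$ is continuous, and put $\lambda_0=\Lambda(\mu_0)$. The following is the key step of the paper.

\begin{prop}[Dichotomy]\label{dich}
There is $n$ with the following property. Let $|\lambda-\lambda_0|\le1/n$ and $|\mu-\mu_0|\le1/n$. Let $\Sigma$ span the boundary of a domain which agrees with $F(\lambda,\mu)$ in $[-n,n]^2$. Then $\Sigma$ has a hole in the slit, or it has holes in all four walls.
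\end{prop}

\begin{proof}
Suppose not. Then there are $(\lambda_n,\mu_n)\to(\lambda_0,\mu_0)$ and surfaces $\Sigma_n$ with no hole in the slit and no hole in some fixed wall. We may assume that $\Sigma_n$ converges to a $(2,0)$-set $Z$. Because $\Sigma_n$ has multiplicity one, one of its sides $U_n$ is a neighborhood of the land, and the other is a neighborhood of the water.

\step{Step 1: Raising the tent.}
Near a nonvertical edge of the fork, tall rectangles above and below confine $\Sigma_n$ to thin horizontal layers once $y$ is less than a constant independent of $n$. Start near infinity and apply Lemma \ref{thin}(4) repeatedly. We find that each interior point of such an edge, and each corner of the tent, has a fixed neighborhood in which $\Sigma_n$ is a single graph. The same then holds for $Z$.

Put $x_-=1+\eta^2/2$ and $x_+=K-\frac12$. These points lie on the flat top of the base, on the two sides of the tent. Let $Q=(x_-,x_+)\times(0,y_1)$ with $y_1$ small. Over a slightly larger rectangle, and within vertical distance $1$ of $t=\lambda_0g(x)$, the surface $\Sigma_n$ is the graph of a function $v_n$, and $U_n$ lies below it. Moreover $v_n\to v$ smoothly. For small $\e>0$ put
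\begin{align*}
O_{n,\e}&=U_n\cup\{z\in Q,\ v_n\le t<v_n+\e\},\\
F_{n,\e}&=U_n\cup\{z\in Q,\ v_n\le t<v_n+\e g(x)\}.
\end{align*}
The set $O_{n,\e}$ is mean convex except along its \emph{rim}
$$\{z\in\partial Q,\ y>0,\ v_n\le t\le v_n+\e\}.$$
Repeat the construction of Lemma \ref{exist} with $O=O_{n,\e}$, $V=\emptyset$ and $F=F_{n,\e}$. We get an inward minimizing set $E_{n,\e}$ whose boundary is minimal away from the rim. Consider tall rectangles in $[-n,n]^2$. The set $E_{n,\e}$ contains $\T(R)$ for those in the land of $F(\lambda_n,\mu_n)$, and it misses $\T(R)$ for those in the water of $F(\lambda_n+\e,\mu_n)$. It is also a neighborhood of the raised tent.

\step{Step 2: For each small $\e$, the closure of $E_{n,\e}$ meets the rim for all large $n$.}
Otherwise $\partial E_{n,\e}$ is minimal along a subsequence. A further subsequence converges smoothly, possibly with multiplicity. By (G2) at the gates $(0,r,t)$ with $r$ large, $|z|$ is bounded on the limit. By Lemma \ref{thin}(3), the multiplicity is one near the nonvertical edges. So a component of higher multiplicity can be asymptotic only to vertical edges. Lemma \ref{lines}(1) shows that there is no such component.

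Thus the limit of $E_{n,\e}$ is an inward minimizing solution for $F(\lambda_0+\e,\mu_0)$. Near the slit we have $E_{n,\e}\subset U_n$, so $E_{n,\e}$ has no hole in the slit. By (G1), neither does the limit. This contradicts $\lambda_0=\Lambda(\mu_0)$.

\medskip
We can therefore choose $\e_k\to0$ and $n_k\to\infty$ so that the closure of $E_k=E_{n_k,\e_k}$ meets the rim. We write $\Sigma_k$ and $v_k$ for the corresponding objects. Pass to a limit $E_k\to E$ in $L^1_{\rm loc}$. By \eqref{dens}, the closures converge in the local Hausdorff sense.

\step{Step 3: $\ol E$ meets the graph of $v$.}
Suppose not. Then for each $s>0$ and all large $k$, the set $\ol E_k$ misses the part of the rim where $y\ge s/2$. We use Hopf's barrier to show that it also misses the rest. We treat $x_-$; the point $x_+$ is similar.

Near $(x_-,0)$, Lemma \ref{rect} gives $|v_k|\le Cy$. Interior estimates then give $|Dv_k|+y|D^2v_k|\le C$ for the Euclidean derivatives. The minimal graph operator is
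$$\mathcal Mu=(1+y^2u_y^2)u_{xx}+(1+y^2u_x^2)u_{yy}-2y^2u_xu_yu_{xy}-yu_y|Du|^2 .$$
So its linearization at $v_k$ is uniformly elliptic, with bounded coefficients, up to $y=0$. Fix a small $s$. Let $r$ be the Euclidean distance to $(x_-,s)$, and put
$$\psi=e^{-\alpha r^2}-e^{-\alpha s^2}\quad\text{on}\quad\mathcal A=\{s/2<r<2s,\ y>0\}.$$
For $\alpha$ large and then $\kappa>0$ small, both independent of $k$, we have $\mathcal M(v_k-\kappa\psi)<0$ on $\mathcal A$.

We compare $\ol E_k$ with the graph of $v_k-\kappa\psi$, within vertical distance $1$ of the edge. Over $r=s/2$, the set $\ol E_k$ lies below this graph if $\kappa$ is small and $k$ is large, by our assumption. Over $r=2s$, the function $\psi$ is a negative constant and $\ol E_k$ lies below $v_k+\e_k$, so the same holds for large $k$. Along $y=0$ we have $\psi\le0$, and $\pc E_k$ lies in $\{t\le0\}$.

So the part of $E_k$ over $\mathcal A$ which lies above an upward translate of this graph is relatively compact. These translates are strictly mean convex, so removing that part would reduce the perimeter if it were nonempty. Hence $\ol E_k$ lies in $\{t\le v_k-\kappa\psi\}$ over $\mathcal A$. But $\psi>0$ for $x=x_-$ and $0<y\le s/2$. Thus $\ol E_k$ misses the whole rim, which is a contradiction.

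\step{Step 4: A component $S$ of $\partial E$ is open and closed in $Z$.}
Near the graph of $v$, the obstacles $O_{n_k,\e_k}$ lie between $\{t<v_k\}$ and $\{t<v_k+\e_k\}$. By the usual compactness argument, $E$ minimizes there among the subsets of $\{t<v\}$. As in Lemma \ref{exist}, $\partial E$ is therefore smooth and minimal there. Elsewhere it is smooth and minimal by the curvature estimate. By Step 3 and the maximum principle, a component $S$ of $\partial E$ contains the graph of $v$.

The set $E_k$ meets $\Sigma_k$ only in the graph of $v_k$. So near $S$, the set $Z$ lies on the side of $S$ opposite to $E$, and Lemma \ref{white}(2) gives $S\subset Z$. The set where the areas of $\Sigma_k$ blow up lies in $Z$ and does not contain the graph of $v$. By Lemma \ref{white}(2) and (3), it misses $S$.

Hence, near $S$, a subsequence of $\Sigma_k$ converges to a stationary integral varifold with support $Z$. Subtract $S$ with multiplicity one. What remains is a stationary varifold which lies on one side of $S$ and vanishes near the graph of $v$. So its support misses $S$. It follows that $Z'=Z\setminus S$ is closed, and is a $(2,0)$-set.

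\step{Step 5: Holes in the walls.}
By (G2), $S$ misses all the balls $B(o_j(t),1)$. Take the union of these balls with the regions $\T(R)$, for the tall rectangles in the water components which border a wall. This union is connected, and so is the union of the regions $\T(R)$ for the land. The surface $S$ misses both unions. It separates them, because it does so near the tent.

In particular, $S$ is asymptotic to every bottom edge of the base. These are the only nonvertical edges which meet $\{x<0\}$, and $Z$ is a single graph near them. So in $\{-\infty<x<0\}$, the set $\pc Z'$ lies in finitely many vertical half-lines. By Lemma \ref{lines}(1) it is empty there. By Lemma \ref{rect}, $Z'$ misses $\{x<0\}$.

Thus $Z=S\cup Z'$ misses all the balls $B(o_j(t),1)$. So for large $k$, the surface $\Sigma_k$ has holes in all four walls. This is a contradiction.
\end{proof}

Fix $n$ as in the proposition. Since $\Lambda$ is continuous at $\mu_0$, we can fix rational numbers $\lambda$ and
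$$\mu<\mu_1<\mu_2<\mu_3<\mu_4<\eta^2/4$$
such that $(\lambda,\mu)$ satisfies the hypothesis of Proposition \ref{dich} and $(\lambda,\mu_2)$ is admissible. We also fix an inward minimizing solution $E_*$ for $F(\lambda,\mu_2)$ with no hole in the slit. From now on every fork is a translate of $F(\lambda,\mu)$.

\section{The Curve of a Formula}\label{curve}

\subsection{Junctions}

Fix a positive rational $h<\delta_0/2$. Let $x_1<\dots<x_k$ have mutual distances at least $2$, and put $d=1+\max|x_i|$.

\begin{defn}[Junction]
In the rectangle $(-W,W)\times(0,3L)$, mark the following sets:
\begin{itemize}
\item $k$ vertical strips over $0<t\le L$, the $i$-th lying in $\{|x-x_i|\le\delta^2\}$;
\item the \emph{column} $[-d,d]\times[L,2L+h]$;
\item the \emph{rung} $[d,W)\times[2L,2L+h]$.
\end{itemize}
A domain contains a \emph{junction} if, up to boundaries, the marked set is water and the rest of the rectangle is land, or the other way round. We allow translations, and reflection in $t$. The gates $(x_i,\delta,L/2)$ are the \emph{inputs}.
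\end{defn}

\begin{lem}\label{junction}
Given $x_1,\dots,x_k$, there are arbitrarily large integers $W$ and $L$ such that no minimal surface spanning the boundary of a domain with this junction has holes at all the inputs.
\end{lem}

\begin{proof}
Suppose that there are such surfaces $\Sigma_n$ with $W_n,L_n\to\infty$. By (G1), they have holes along all $k$ strips. By Lemma \ref{merge}, they have a hole at $(0,d/\delta,L_n/2)$ for large $n$. By (G1) again, they have holes at all the gates $(0,r,t)$ with
$$d/\delta\le r\le\delta W_n,\qquad \ell<t<2L_n-\ell .$$

Translate by $-2L_n$, dilate by $W_n^{-1/2}$, and pass to a limit $Z$. The semicircles of these gates show that $Z$ misses $\{t<-\ell\}$. By Lemma \ref{rect}, it also misses $\{x<0\}$, $\{t>h\}$ and $\T((0,\infty)\times(-\infty,0))$. Lemma \ref{lines}(2) now gives $Z\subset\{0\le t\le h\}$. Since $Z$ misses $\{x<0\}$, repeated use of Lemma \ref{thin}(1) shows that $Z$ is empty.

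In the rescaled picture, consider the points $q=(x,y,0)$ with $|x-1|\le\frac1{10}$ and $y\le y_0$. For a small $y_0$ independent of $n$, tall rectangles above and below the rung confine $\Sigma_n\cap B(q,3)$ to $\{|t|<\delta_0\}$. For large $n$, the surface $\Sigma_n$ misses one of the balls $B(q,\frac12)$, because $Z$ is empty. By Lemma \ref{thin}(1), it misses all of them. So the point $(1,0)$ on the edge of the rung is not in $\pc\Sigma_n$. This is a contradiction.
\end{proof}

\subsection{Units and Conflicts}

Put $r=(K+1)/\delta$, and fix an integer $D>2n+2r/\delta$. For $k=1,2,3$, let $x_i=iD$, and take $W>kD+K+1$ and $L$ from Lemma \ref{junction}.

A \emph{unit} consists of $k$ forks, with origins at $(x_i,0)$, whose prongs are cut off at a large height $\tau_3$. On top of them sits a junction $(-W,W)\times(\tau_3,\tau_3+3L)$ whose marked set is water. The slits continue as its vertical strips, and its rung opens into the water on the right. Put $r_1=(W+1)/\delta$. The \emph{box} of the unit is
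$$[-r_1/\delta,r_1/\delta]\times[-\tau_3,\ \tau_3+3L+2L'].$$
No other land will enter this box, and the walls leave it through the bottom. The integers $L'$ and $\tau_3>n$ are chosen in Step 2a below. They depend only on the constants fixed so far.

We group the walls of each fork into two adjacent pairs, called \emph{wires}. The water between the walls of a wire is its \emph{channel}.

A \emph{conflict} joins two wires which arrive from above. It is a reflected junction with $x_1=-1$ and $x_2=1$, whose marked set is land, and with its own constants from Lemma \ref{junction}. The two inner walls are its vertical strips. The two outer walls run down its sides, and are joined below it by a tall bar of land. Thus each channel becomes a bounded component of water. The left channel passes underneath the right one, and there they are separated only by the rung.

\subsection{The Layout}

A \emph{selection problem} consists of groups of at most three \emph{options}, together with a list of conflicting pairs of options. A \emph{selection} chooses one option from each group, with no conflict between chosen options.

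Lichtenstein \cite{Li} reduces satisfiability in polynomial time to $3$-SAT with planar incidence graph. We may assume that this graph is connected, by joining its components with clauses which contain a new variable. Replace each variable with several occurrences by a cycle of copies, linked by implications. The graph stays planar. Now each variable occurs at most three times, and each literal at most twice.

Form one group for each variable, whose options are its two literals, and one group for each clause, whose options are its literals. An option of a clause conflicts with the opposite literal in the group of the variable. A selection exists if and only if $\Phi$ is satisfiable. Each option has at most two conflicts. The groups and conflicts form a connected planar graph of degree at most three, so the edges of one option are consecutive at each vertex.

Draw this graph on a grid of polynomial size \cite{FPP}. Shear the drawing and bend the edges near the vertices, so that no segment is horizontal, all edges leave each vertex downward, and the edges of one option are adjacent. At each interior local maximum of an edge, insert a new group with two options, one in conflict with each side. This does not affect the existence of a selection. Now each edge descends from both ends to a single minimum.

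Put a unit at each vertex, with one fork for each option, and put a conflict at each minimum. Connect them by wires following the edges. Close each unused wire by a tall bar below its box. We draw each wall as a staircase of width $\omega=\eta+2\mu$. Its horizontal steps are at most $\omega/2$, its vertical runs have length at least $2\ell+6$, and it stays at distance more than $\frac32$ from the other walls. After stretching the drawing by polynomial factors in both directions there is room for all this. Each wall is then followed by a path of water gates $(x(t),\delta,t)$. Call the resulting connected domain $\Omega_0$.

It remains to make the boundary connected. We give each wall, outside the boxes and junctions, three consecutive steps of size $\omega/2$ in the same direction, separated by runs of length $2\ell+6$. There the wall contains a rectangle
$$R_0=(x_0-\omega/8,\,x_0+\omega/8)\times(a,b),\qquad b-a=4\ell+12,$$
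whose top and bottom lie inside horizontal edges, on opposite sides of the wall. We call it a \emph{site}. Choose a spanning tree in the graph whose vertices are the components of water and whose edges are the walls. At the site of each wall in the tree, remove $[x_0-\sigma,x_0+\sigma]\times[a,b]$ from the land. The small rational constant $\sigma$ is chosen in Step 2b below.

Call the result $\Omega_\Phi$. Each cut joins two different boundary components, so $\Gamma_\Phi=\partial\Omega_\Phi$ is a Jordan curve. The cuts do not change the flanks of the gates along the walls. All vertical edges are longer than $\pi$, so there is no thin tail. The construction uses finitely many rational constants which do not depend on $\Phi$, and it takes polynomial time.

\section{Proof of the Main Theorem}\label{proof}

\step{Step 1: If a minimal surface spans $\Gamma_\Phi$, then $\Phi$ is satisfiable.}
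By Lemma \ref{junction} and (G1), each unit has a fork in whose slit the surface has no hole. Choose the corresponding option. By Proposition \ref{dich}, the surface has holes in all the walls of that fork. By (G1), these holes spread along the wires. If two chosen options were in conflict, there would be holes at both inputs of their junction, contrary to Lemma \ref{junction}. So we have a selection.

\step{Step 2: If $\Phi$ is satisfiable, then a connected stable minimal surface spans $\Gamma_\Phi$.}
Fix a selection. We will apply Lemma \ref{exist}. The land and the water of $\Omega_\Phi$ are tall except at the rungs. So we need an outer obstacle $O$ which avoids the rungs of the units, and an inner obstacle $V$ which covers the rungs of the conflicts.

Let $\Omega_1$ be obtained from $\Omega_0$ by filling in the channels of all forks which are not chosen. At each conflict at least one channel is filled, so the land of $\Omega_1$ is tall. If we also fill in the rungs of the units, the water becomes tall too. Let $U$ be an inward minimizing solution for this last domain.

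\step{Step 2a: The outer obstacle.}
Consider one unit, and let its $j$-th fork be chosen. Translate $E_*$ to this fork. We take $L'\ge\ell$ large enough for the finitely many uses of Lemmas \ref{rect} and \ref{merge} below. Put $\tau_0=H+L'$. By Lemma \ref{far}, choose $\tau_1>H+\lambda+n+2L'$ such that the slice of $\ol E_*$ at height $\tau_1$ lies in the half-planes over the prongs widened to the parameter $\mu_3$. Put $\tau_2=\tau_1+2L'$, let $\tau_3\ge\tau_2+L'$ be an integer, and put $\tau_4=\tau_3+3L+L'$. Define
$$X_1=\{|z-x_j|<r\}\times(-\tau_0,\tau_2),\qquad X_2=\{|z|<r_1\}\times(\tau_1,\tau_4).$$
The set $U$ has the following properties.
\begin{enumerate}
\item[(i)] $\ol U$ misses the sides of $X_1$ and $X_2$, and the top of $X_2$.
\item[(ii)] On the bottom of $X_1$, the set $\ol U$ is contained in $E_*$.
\item[(iii)] On the bottom of $X_2$, the set $\ol U$ is contained in $\bigcup_i\{|z-x_i|<r\}$.
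\end{enumerate}
For (i), use (G2) at the water gates $(x_j,r,t)$ and $(0,r_1,t)$, and Lemma \ref{rect} for the top. For (ii), $U$ has holes in the four walls by (G2). So Lemma \ref{merge} confines $\ol U$, on the bottom of $X_1$, to the half-planes over the walls widened to the parameter $\mu_1$. These lie in $E_*$ by Lemma \ref{rect}, since $\mu_1<\mu_2$. For (iii), apply Lemma \ref{merge} to the holes at the gates $(x_i,r,t)$.

Next take the land of the unit above the height $\tau_1-L'$. The $j$-th slit, the column and the rung divide it into a left part and a right part. We enlarge both parts in the range $|t-\tau_1|<L'$. There we widen the prongs of the $j$-th fork to the parameter $\mu_4$, and for $i\ne j$ we add the strip $|x-x_i|<2r$. This gives two domains $A^-$ and $A^+$ with disjoint closures. Each of them has tall land and tall water, because the rung has $A^-$ above it and $A^+$ below it.

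By Lemma \ref{exist}, take an inward minimizing solution $U^-$ for $A^-$, and then one $U^+$ for $A^+$ inside $M\setminus\ol{U^-}$. Their boundaries are disjoint, since a common component would have empty boundary in the cylinder. Put $U'=U^-\cup U^+$. Then:
\begin{enumerate}
\item[(iv)] At height $\tau_1$, the set $U'$ contains the slice of $\ol E_*$ and the half-disks $\{|z-x_i|\le r\}$ with $i\ne j$.
\item[(v)] On the top of $X_1$, the set $\ol{U'}$ is contained in $E_*$.
\end{enumerate}
Property (iv) follows from Lemma \ref{rect}, since $\mu_3<\mu_4$. For (v), both $U^-$ and $U^+$ have holes at the gates $(x_j,r,t)$ with $|t-\tau_2|<L'-\ell$. Lemma \ref{merge} confines each of them, on the top of $X_1$, to the half-plane over its own prong widened to the parameter $\mu_1$. These half-planes lie in $E_*$.

Now let $O$ be the set of points of $U$ which, for every unit, satisfy two constraints: they lie in $E_*$ if they are in $X_1$, and they lie in $U'$ if they are in $X_2$. By (i)--(v), each point of $\partial X_1$ or $\partial X_2$ either lies in the corresponding open set $E_*$ or $U'$, or has a neighborhood which is excluded by $U$ or by the other constraint. So the constraints create no boundary along $\partial X_1$ or $\partial X_2$, and $O$ is mean convex. It is a neighborhood of $\Omega_1$. Moreover $\pc O$ misses the water in the rungs of the units, including their ends, because $\pc U'$ does.

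\step{Step 2b: The inner obstacle.}
At each site which is to be cut, remove from $\Omega_0$ the two notches
$$[x_0-\omega/8,\,x_0+\omega/8]\times\big([a,a+1]\cup[b-1,b]\big).$$
Call the result $\Omega^-$. Fill in the channels of $\Omega^-$ which belong to forks that are not chosen. By Lemma \ref{exist}, the filled domain has an inward minimizing solution $E^-\subset O$.

Now regard each of these channels as a domain by itself. Its land and water are tall. One at a time, solve for each channel inside $E^-$, outside the closures of the previous solutions. As before, all the boundaries are disjoint. Removing the closures of these solutions from $E^-$ leaves a solution $V^-\subset O$ for $\Omega^-$, whose boundary has multiplicity one.

We must modify $V^-$ near the cuts. At a site $R_0$, let $G_\sigma\subset\T(R_0)$ be the solution given by Lemma \ref{exist} for the domain $R_0\setminus\{|x-x_0|\le\sigma\}$. We have $\T(R_0)\subset U$ by Lemma \ref{rect}, so $G_\sigma\subset O$. We claim that if $c$ and $\sigma/c$ are small, then
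\begin{equation}\label{cut}
\{|z-x_0|=c\}\times[a+\tfrac12,\,b-\tfrac12]\subset G_\sigma .
\end{equation}
Take sequences with $c\to0$ and $\sigma/c\to0$, move $x_0$ to $0$, dilate by $1/c$, and let $Z$ be a limit of $\partial G_\sigma$. The complement of $G_\sigma$ is inward minimizing inside $\T(R_0)$. So (G2), applied to this complement at the land gates over the cut, shows that $Z$ misses the plane $t=(a+b)/2$. By Lemmas \ref{rect} and \ref{lines}(2), $Z$ misses $\BH^2\times(a,b)$. This proves \eqref{cut} away from the ends of the semicircles, and Lemma \ref{rect} proves it near the ends.

If $c$ is small, tall rectangles of water through the notches also show that $\ol{V^-}$ misses $\{|z-x_0|\le c\}$ at the heights in $[a-1,a+\frac12]\cup[b-\frac12,b+1]$. We fix such $c$ and $\sigma$. They do not depend on $\Phi$, since all sites are congruent.

Let $X=\{|z-x_0|<c\}\times(a-1,b+1)$. Each point of $\partial X$ lies in $G_\sigma$ or outside $\ol{V^-}$. Define $V$ by removing $\ol X$ from $V^-$ and adding $G_\sigma$, at each cut. Then $V\subset O$, and $V$ is locally a finite union of regions bounded by minimal surfaces. It is a neighborhood of the land in the rungs of the conflicts, and $\pc V$ misses the water of $\Omega_\Phi$.

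\step{Step 2c: The spanning surface.}
Lemma \ref{exist} now gives a solution $E$ for $\Omega_\Phi$ with $V\subset E\subset O$. Put $\Sigma=\partial E$. By Lemma \ref{rect}, $\Sigma$ lies in a horizontal slab, so $\PI\Sigma=\Gamma_\Phi$.

A component of $\Sigma$ which misses both obstacles is stable by minimality. A component which touches an obstacle coincides, by the maximum principle and analyticity, with a component of one of the stable surfaces used above. So $\Sigma$ is stable.

Near all but finitely many points of the nonvertical edges, $V$ is bounded by a single graph. There an extra layer of $E$ between two sheets of $\Sigma$ would be disjoint from $V$. It could then be removed as in Lemma \ref{thin}(3). So $\Sigma$ is a single graph near these points. The remaining interior points are at the sites, where Lemma \ref{thin}(4) applies. Thus $\Sigma$ spans $\Gamma_\Phi$.

The land and the water are both connected. So the component of $\Sigma$ which contains the graph near one nonvertical edge separates them, and it contains the graph near every nonvertical edge. The other components can be asymptotic only to vertical edges. By Lemma \ref{lines}(1) there are none, and $\Sigma$ is connected.

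\step{Step 3: Infinite curves.}
Attach a half-strip $I\times(-\infty,t_0]$ to the interior of the lowest horizontal edge of $\Omega_0$. It meets no box and no junction, so Steps 1 and 2 apply as before. Let $I'$ be the complementary open arc. Below $t_0$, the surface of Step 2 separates $\T(I\times(-\infty,t_0))$ from $\T(I'\times(-\infty,t_0))$. Hence its boundary in the lower cap is the geodesic $\partial\D(I)$. This completes the proof of Theorem \ref{main}. \qed

\section{Final Remarks}\label{final}

\subsection{Curves with Tall Land}

The curves $\Gamma_\Phi$ have short necks on both sides. When the necks are all on one side, unstable surfaces play no role in the existence question. Indeed, let $\Omega$ be a bounded domain with tall land, and suppose that some minimal surface spans $\partial\Omega$. Lemma \ref{exist}, with $O$ the land side of this surface, gives a stable spanning surface. It would be interesting to know the complexity of the problem for such curves.

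\subsection{Multiplicity}

In Step 1 of the proof, multiplicity one is used only in Proposition \ref{dich}. There it ensures that the sheet $S$ is all of the limit near the walls. A surface which ran along the curve several times might put different sheets in different states.

\begin{question}
Does Theorem \ref{main} remain true if one asks only that $\Sigma$ be properly embedded with $\PI\Sigma=\Gamma$?
\end{question}

\subsection{Upper Bounds}

The constants in the reduction, in particular $\lambda$ and $n$, come from compactness arguments. They are fixed once and for all, which is what NP-hardness requires, but we have not computed them. We also know no upper bound for the problem.

\begin{question}
Is there an algorithm which decides whether a rational polygonal curve in $S^1_\infty\times\BR$ is spanned by a minimal surface?
\end{question}

\begin{thebibliography}{FMMR}

\bibitem[AHT]{AHT} I. Agol, J. Hass and W. Thurston, \emph{The computational complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006).

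\bibitem[An]{An} M. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. 69 (1982).

\bibitem[Co1]{Co1} B. Coskunuzer, \emph{Asymptotic Plateau problem in $\BHH$: tall curves}, arXiv:2006.01669.

\bibitem[Co2]{Co2} B. Coskunuzer, \emph{Asymptotic Plateau problem in $\BHH$}, arXiv:1604.01498.

\bibitem[Co3]{Co3} B. Coskunuzer, \emph{Minimal surfaces in $\BHH$: nonfillable curves}, arXiv:2008.06583.

\bibitem[DH]{DH} N. Dunfield and A. Hirani, \emph{The least spanning area of a knot and the optimal bounding chain problem}, arXiv:1012.3030.

\bibitem[FMMR]{FMMR} L. Ferrer, F. Mart\'in, R. Mazzeo and M. Rodr\'iguez, \emph{Properly embedded minimal annuli in $\BHH$}, Math. Ann. 375 (2019).

\bibitem[FPP]{FPP} H. de Fraysseix, J. Pach and R. Pollack, \emph{How to draw a planar graph on a grid}, Combinatorica 10 (1990).

\bibitem[Ha]{Ha} L. Hauswirth, \emph{Minimal surfaces of Riemann type in three-dimensional product manifolds}, Pacific J. Math. 224 (2006).

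\bibitem[KM]{KM} B. Kloeckner and R. Mazzeo, \emph{On the asymptotic behavior of minimal surfaces in $\BHH$}, arXiv:1506.02838.

\bibitem[Li]{Li} D. Lichtenstein, \emph{Planar formulae and their uses}, SIAM J. Comput. 11 (1982).

\bibitem[MPR]{MPR} J. M. Manzano, J. P\'erez and M. M. Rodr\'iguez, \emph{Parabolic stable surfaces with constant mean curvature}, arXiv:0910.5373.

\bibitem[Ma]{Ma} Y. Martel, \emph{Uniqueness of weak extremal solutions of nonlinear elliptic problems}, Houston J. Math. 23 (1997).

\bibitem[MY]{MY} W. Meeks and S.-T. Yau, \emph{The existence of embedded minimal surfaces and the problem of uniqueness}, Math. Z. 179 (1982).

\bibitem[NR]{NR} B. Nelli and H. Rosenberg, \emph{Minimal surfaces in $\BHH$}, Bull. Braz. Math. Soc. 33 (2002).

\bibitem[ST]{ST} R. Sa Earp and E. Toubiana, \emph{An asymptotic theorem for minimal surfaces and existence results for minimal graphs in $\BHH$}, Math. Ann. 342 (2008).

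\bibitem[Sc]{Sc} R. Schoen, \emph{Estimates for stable minimal surfaces in three-dimensional manifolds}, Ann. of Math. Stud. 103, Princeton, 1983.

\bibitem[Si]{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.

\bibitem[SW]{SW} B. Solomon and B. White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. 38 (1989).

\bibitem[Wh]{Wh} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. 102 (2016).

\end{thebibliography}

\end{document}
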